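# On the Discreteness of Optimal Signaling for Gaussian Channels with a Binary State Known at the Transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper treats a Gaussian channel whose amplitude constraint, gain and interference depend on a binary state seen only by the transmitter. With causal state information, capacity is a maximum over distributions on pairs of input symbols. For the batteryless energy harvesting channel, the optimal distribution has been observed numerically to have finitely many mass points, but the classical proof of discreteness breaks down in two variables. Finiteness is proved here for all amplitudes and state probabilities. More generally, every optimal distribution is shown to be discrete, under amplitude or average power constraints, unless the channel is the ordinary Gaussian channel. Finiteness is also established for noncausal state information under amplitude constraints, and a version for vector channels is given.

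## I. Introduction

Let an i.i.d. state $S\in\{1,2\}$, with probabilities $p_1,p_2>0$, govern the channel
$$Y=b_SX+s_S+Z,\qquad X\in\mathcal X_S, \tag{1}$$
where $Z\sim\mathcal N(0,1)$ is independent of $(X,S)$ and $b_1,b_2\ne0$. Each $\mathcal X_j$ is a compact interval or $\mathbb R$. A power constraint $\mathbb E[X^2]\le P$ may be added, and it is required if some $\mathcal X_j=\mathbb R$. We assume that $P$ exceeds the least feasible power. The receiver does not know $S$.

A *strategy* is the pair $t=(t_1,t_2)\in I_1\times I_2$ of noiseless outputs chosen for the two states, where $I_j=b_j\mathcal X_j+s_j$. Its power is $c(t)=\sum_jp_j(t_j-s_j)^2/b_j^2$. If the state is known causally, the capacity is [1]
$$C=\max_{T\in I_1\times I_2:\ \mathbb E[c(T)]\le P} I(T;T_S+Z), \tag{2}$$
with $T$ independent of $S$. If it is known noncausally, the capacity is [2]
$$C_{\rm nc}=\max_{P_{U|S},\ X=x(U,S)} I(U;Y)-I(U;S). \tag{3}$$
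We consider (3) only for compact $\mathcal X_1,\mathcal X_2$ and without a power constraint. The question is whether the maximizers in (2) and (3) are discrete.

The model covers three familiar channels. State-dependent amplitudes describe a transmitter that harvests energy and has no battery. State-dependent offsets give dirty tape and dirty paper coding with binary interference. State-dependent gains give fading known only to the transmitter. In each case, discreteness decides whether a constellation can achieve capacity exactly.

### A. Prior Work

Without a state, Smith [3] proved that the optimal amplitude-constrained input is finite. His proof applies the identity theorem to a function of one variable, and it extends to channels that symmetry reduces to one variable [4], [5]. Much finer results are now available for the scalar channel; see [6] and its references. In several variables the method gives only sparse supports [7], because an analytic function can be maximal along a whole curve. This obstacle is discussed in [8]. Finite support has recently been proved for multivariate Gaussian mixture likelihoods; see [9] and its references. The optimality function there is a finite sum of Gaussians, which is not the case in (2) or (3).

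Ozel and Ulukus [10] posed (2) for the batteryless channel, and their conference paper announces a finite support. The later review [11, Sec. II-B], co-written by one of them, states the position for two energy levels: the support is shown to have Lebesgue measure zero, and its finiteness is an experimental observation. We know of no later proof.

For additive interference under a power constraint, Gaussian signaling is optimal in Costa's noncausal problem [12]. The causal problem is studied in [13], and in [14] for discrete interference with an input alphabet that is fixed and finite in advance.

We use a technique from [15], which analyzes the optimality conditions of a peak-limited channel through the I-MMSE relation [16] and the Hatsell–Nolte identity [17]. The minimum mean square error (MMSE) of a binary input is known to be nonanalytic at zero SNR [18], and [19] proves a general divergence result. Our continuation of this MMSE is a computation with Mordell's integral [20]. Lemma 1 is a form of Stoïlow's theorem on entire relations [21], and Lemma 3 is a Watson-type uniqueness argument [22]. We prove the versions that we need.

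### B. Paper Outline and Contributions

1. Section II derives the optimality conditions for (2) and (3).
2. Section III states the main results: discreteness with causal state information, its vector form, and finiteness with noncausal state information.
3. Section IV expresses the optimality conditions through the MMSE of the state and shows that this MMSE has a natural boundary.
4. Section V turns the natural boundary into a substitute for the identity theorem and proves the causal results.
5. Section VI proves the noncausal result.
6. Section VII discusses what remains open.

### C. Definitions and Notation

Logarithms are natural, $\phi$ is the standard normal pdf, and $h$ is differential entropy. We write $d=t_1-t_2$, and $W=Y-Z$ for the noiseless output. Define
$$H(d):=h\big(p_1\phi(\cdot-d)+p_2\phi\big).$$
Let $\mathcal E(q,d)$ be the conditional entropy of a binary state given the output, when the state has probabilities $q_1=q$ and $q_2=1-q$ and the two noiseless outputs differ by $d$. The functions $H$ and $\mathcal E$ are bounded and continuous, and $H(d)+\mathcal E(p_1,d)$ is constant.

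## II. Optimizing the Strategy Distribution

The objective in (2) equals $h(Y)-\mathbb E[H(T_1-T_2)]$.

In (3), a value $u$ of the auxiliary variable matters only through the triple $(q,t_1,t_2)$, where $q=\mathbb P[S=1\mid U=u]$ and $t_j=b_jx(u,j)+s_j$. Up to a constant, the objective equals $h(Y)+\mathbb E[\mathcal E(q,d)]$. We therefore regard (3) as a maximization over distributions on $[0,1]\times I_1\times I_2$ with $\mathbb E[q]=p_1$.

**Theorem 1.** *(Optimality Conditions)* In each problem the maximum is attained, and all maximizers induce the same output pdf $f$. Let
$$g(t):=-\mathbb E[\log f(t+Z)].$$

- For (2), let $\lambda\ge0$ be a supergradient at $P$ of the concave function $P\mapsto C$, with $\lambda=0$ if there is no power constraint. Every maximizer is supported on the set where
$$J(t):=G_1(t_1)+G_2(t_2)-H(t_1-t_2) \tag{4}$$
is largest on $I_1\times I_2$. Here $G_j(t):=p_j\big(g(t)-\lambda(t-s_j)^2/b_j^2\big)$.
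- For (3), there are constants $\kappa_1,\kappa_2$ such that
$$J_{\rm nc}(q,t):=\sum_{j=1}^2q_j\big(g(t_j)+\kappa_j\big)+\mathcal E(q,d)\le0 \tag{5}$$
on $[0,1]\times I_1\times I_2$, with equality on the support of every maximizer.

*Proof:* The feasible sets are weakly compact. The entropy $h(W+Z)$ is weakly continuous when $\mathbb E[W^2]$ stays bounded [23], so maximizers exist. The output pdf is unique because $h$ is strictly concave and the remaining term is linear.

The optimal value is concave in $P$ for (2), and in the prescribed mean of $q$ for (3). Taking a supergradient as Lagrange multiplier, every maximizer $\Pi$ maximizes $h(Y)+\int r\,\mathrm d\Pi$ without the moment constraint. Here $r$ is $-H$ or $\mathcal E$, plus the Lagrange term.

Let $f_v$ be the output pdf produced by a single point $v$, and let $f_\epsilon=(1-\epsilon)f+\epsilon f_v$. Nonnegativity of relative entropy gives
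$$h(f_\epsilon)\ge(1-\epsilon)h(f)-\epsilon\int f_v\log f_\epsilon .$$
Compare $\Pi$ with $(1-\epsilon)\Pi+\epsilon\delta_v$, and let $\epsilon\to0$ using Fatou's lemma. This yields
$$-\int f_v\log f+r(v)\le h(f)+\int r\,\mathrm d\Pi .$$
The right side is the $\Pi$-average of the left side, which is continuous in $v$. Equality therefore holds on the support of $\Pi$. Writing out the left side gives (4) and (5). ∎

We will need three properties of $g$.

First, $f\le\phi(0)$, and Jensen's inequality gives $-\log f(y)\le\mathrm{const}\cdot(1+y^2)$. Hence $g$ extends to an entire function.

Second, $f(y)=\phi(y)\mathbb E[\mathrm e^{Wy-W^2/2}]$. So if $W$ is bounded, then for real $t$
$$g(t)=t^2/2+O(1+|t|). \tag{6}$$

Third, the Hatsell–Nolte identity $(\log f)''(y)=\mathrm{Var}(W\mid Y=y)-1$ shows, as in [15], that for nonconstant $W$
$$g''(t)=1-\int\phi(y-t)\,\mathrm{Var}(W\mid Y=y)\,\mathrm dy<1. \tag{7}$$

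## III. Main Results

If $\mathcal X_1=\mathcal X_2=\mathbb R$, $|b_1|=|b_2|$ and $s_1=s_2$, then the state plays no role and a Gaussian input is optimal. We call this the *stateless case*. It is the only exception to discreteness.

**Theorem 2.** *(Causal State Information)* Outside the stateless case, there is a set without accumulation points in $\mathbb R^2$ that contains the support of every maximizer in (2). Moreover:

- if $\mathcal X_1$ and $\mathcal X_2$ are compact, then every maximizer has finitely many mass points;
- if $\mathcal X_1=\mathcal X_2=\mathbb R$, then every maximizer has countably infinitely many mass points.

*Proof:* See Section V-A. ∎

**Remark 1.** With $b_j=1$, $s_j=0$ and $\mathcal X_j=[-a_j,a_j]$, the first item is the finiteness observed for the batteryless channel in [10], [11]. With $b_j=1$ and $s_1\ne s_2$, the second item describes the power-constrained dirty tape channel with binary interference.

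The next result includes the complex baseband channel as the case $N=2$.

**Theorem 3.** *(Vector Batteryless Channel)* Let $Y=X+Z$ in $\mathbb R^N$, where $Z$ is standard normal, $\|X\|\le a_S<\infty$, and $S$ is known causally. There is a finite set $\mathcal A\subset[0,a_1]\times[0,a_2]$ such that every optimal strategy distribution is supported on
$$\{(r_1u,r_2u):\ (r_1,r_2)\in\mathcal A,\ \|u\|=1\}.$$
Capacity is achieved with $u$ uniform and independent of $(r_1,r_2)$.

*Proof:* See Section V-B. ∎

**Theorem 4.** *(Noncausal State Information)* If $\mathcal X_1$ and $\mathcal X_2$ are compact, then every optimal distribution of $(q,t_1,t_2)$ in (3) has finite support. In particular, a finite auxiliary alphabet achieves $C_{\rm nc}$.

*Proof:* See Section VI. ∎

## IV. Some Analytical Computations

For real $\ell$ and $d$, let $L=\ell+d^2/2+dZ$, and define
$$A(\ell,d):=\mathbb E\big[\log(1+\mathrm e^{-L})\big],\qquad m(\ell,d):=-\partial_\ell A=\mathbb E\Big[\frac1{1+\mathrm e^{L}}\Big].$$
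Both functions are smooth and positive. As $\ell$ increases, $A$ decreases strictly from $\infty$ to $0$, and $A\ge-\ell-d^2/2$.

**Proposition 1.** *(Conditional Entropy and MMSE)* For $0<q<1$ and $\ell=\log(q_1/q_2)$,
$$\mathcal E=q_1A(\ell,d)+q_2A(-\ell,d),\qquad \partial_q\mathcal E=A(\ell,d)-A(-\ell,d), \tag{8}$$
$$\partial_d\mathcal E=-d\,q_1m(\ell,d)=-d\,q_2m(-\ell,d). \tag{9}$$
Furthermore,
$$A(\ell,d)=\int_{\mathbb R}\frac{\mathrm e^{-(\frac12+ik)\ell-\frac{d^2}2(k^2+\frac14)}}{(1+2ik)\cosh\pi k}\,\mathrm dk. \tag{10}$$

*Proof:* Put $\phi_j=\phi(\cdot-t_j)$ and $\bar f=q_1\phi_1+q_2\phi_2$. Then
$$\mathcal E=-\sum_j\int q_j\phi_j\log(q_j\phi_j/\bar f).$$
Given state 1, the posterior log-odds has the law of $L$. This gives the first part of (8). The second part follows by differentiating in $q$, since the terms coming from the logarithms cancel.

The MMSE of the indicator of state 1 is $\int q_1\phi_1q_2\phi_2/\bar f$. It equals both $q_1m(\ell,d)$ and $q_2m(-\ell,d)$. By the I-MMSE relation, the derivative of $\mathcal E$ with respect to $d^2$ is minus half of this MMSE, which is (9).

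Finally, $\int \mathrm e^{zx}\log(1+\mathrm e^{-x})\,\mathrm dx=\pi/(z\sin\pi z)$ for $0<\operatorname{Re}z<1$. Invert this transform on the line $z=\frac12+ik$, and use $\mathbb E[\mathrm e^{-zL}]=\mathrm e^{-z\ell+d^2(z^2-z)/2}$ to obtain (10). ∎

By (10), $A$ and $m$ are real analytic for $d\neq0$. With $\ell_0=\log(p_1/p_2)$, (9) and (10) give
$$H'(d)=d\,p_1m(\ell_0,d)=\sqrt{p_1p_2}\;d\,\mathrm e^{-d^2/8}F(d), \tag{11}$$
where
$$F(d):=\int_0^\infty \mathrm e^{-d^2k^2/2}\,\frac{\cos k\ell_0}{\cosh\pi k}\,\mathrm dk .$$
Thus $H$ is smooth, even, and strictly increasing in $|d|$. Define a half-plane and one of its boundary rays by
$$\Omega:=\{d\neq0:\ -\pi/4<\arg d<3\pi/4\},\qquad \Gamma:=\{d\neq 0:\ \arg d=3\pi/4\}.$$

**Proposition 2.** *(Natural Boundary)* The function $H'$ extends holomorphically from $(0,\infty)$ to $\Omega$, and the extension cannot be continued across any point of $\Gamma$. Moreover, the Taylor series of $H'$ at $0$ diverges.

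*Proof:* By (11), it suffices to prove these statements for $F$. For $\theta\in(-\pi,0]$ with $\theta\ne-\pi/2$, let $F_\theta$ be the same integral taken along the ray $\arg k=\theta$.

The factor $\cos k\ell_0/\cosh\pi k$ grows at most exponentially on this ray and on circles of integer radius. Hence $F_\theta$ is holomorphic for $|\arg d+\theta|<\pi/4$. The poles of that factor lie on the imaginary axis. By Cauchy's theorem, the functions $F_\theta$ with $-\pi/2<\theta\le0$ continue $F$ to $\Omega$.

For $3\pi/8<\arg d<5\pi/8$, move the ray from $\theta=-3\pi/8$ to $\theta=-5\pi/8$. It crosses the poles $k=-i(n+\frac12)$, $n\ge0$, at which $1/\cosh\pi k$ has residue $i(-1)^n/\pi$. Therefore
$$F(d)=F_{-5\pi/8}(d)+2\mathrm e^{d^2/8}\,\Theta\big(\mathrm e^{d^2}\big), \tag{12}$$
$$\Theta(w):=\sum_{n\ge0}(-1)^n\cosh\big((n+\tfrac12)\ell_0\big)\,w^{n(n+1)/2}.$$
The series has radius of convergence one, so (12) persists for $3\pi/8<\arg d<3\pi/4$.

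Fabry's gap theorem [24] states that a series $\sum c_nw^{k_n}$ with $k_n/n\to\infty$ cannot be continued across any point of its circle of convergence. It applies to $\Theta$. Near each point of $\Gamma$, the function $F_{-5\pi/8}$ is holomorphic, and $d\mapsto\mathrm e^{d^2}$ is a local biholomorphism taking $\Gamma$ to the unit circle. So $F$ cannot be continued across that point.

For the last statement, let $\mu_n=\int_0^\infty k^{2n}\cos(k\ell_0)/\cosh(\pi k)\,\mathrm dk$. Then $\sum(-1)^n\mu_nx^{2n}/(2n)!$ is the Taylor series of
$$\tfrac14\operatorname{sech}\tfrac{x+\ell_0}2+\tfrac14\operatorname{sech}\tfrac{x-\ell_0}2 ,$$
which has a pole at $\ell_0+i\pi$. Hence, for some $\eta>0$, $|\mu_n|\ge\eta^n(2n)!$ for infinitely many $n$. The Taylor series of $F$ is $\sum(-1)^n\mu_nd^{2n}/(2^nn!)$, and it therefore diverges. ∎

The noncausal problem needs one more computation.

**Proposition 3.** *(Local Invertibility)* The map $(\ell,d)\mapsto\big(A(\ell,d),\,d\,m(\ell,d)\big)$ has nonzero Jacobian wherever $d\ne0$.

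*Proof:* Regard $A$ and $m$ as functions of $\mu=\ell+d^2/2$ and $d$. This change of variables has Jacobian one. In the new variables,
$$
\begin{aligned}
A_\mu\,(m+d\,m_d)-A_d\,d\,m_\mu
&\overset{a)}{=}-m\,(m+d^2m_{\mu\mu})+d^2m_\mu^2\\
&=-m^2\big(1+d^2(\log m)_{\mu\mu}\big)\\
&\overset{b)}{=}-m^2\,\mathrm{Var}(\xi)/d^2<0 .
\end{aligned}
$$
Step a) uses $A_\mu=-m$ and the heat equation $\partial_d=d\,\partial_\mu^2$, which both $A$ and $m$ satisfy. Step b) is the Hatsell–Nolte identity, obtained by differentiating $\log m$ twice. Here $\xi$ has pdf proportional to $(1+\mathrm e^x)^{-1}\mathrm e^{-(x-\mu)^2/(2d^2)}$. ∎

## V. A Substitute for the Identity Theorem

An interior maximizer of (4) satisfies
$$G_1'(t_1)=H'(d),\qquad G_2'(t_2)=-H'(d). \tag{13}$$
The sum of these equations does not involve $H$, so it defines an analytic curve in all of $\mathbb C^2$. We show that a sequence of accumulating maximizers would continue $H'$ along this curve through its natural boundary. The first lemma ensures that the curve reaches that boundary.

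**Lemma 1.** Let $\mathcal R$ be a connected Riemann surface. Let $(\tau,\delta):\mathcal R\to\mathbb C^2$ be proper and holomorphic, with $\delta$ nonconstant. Then every component of $\delta^{-1}(\Omega)$ has a boundary point $x_1$ such that $\delta(x_1)\in\Gamma$ and $\delta$ is locally biholomorphic at $x_1$.

*Proof:* See Appendix A. ∎

**Lemma 2.** Let $\Psi\not\equiv0$ and $\psi$ be entire functions on $\mathbb C^2$. Every convergent sequence of distinct real solutions of
$$\Psi(t)=0,\qquad \psi(t)=H'(t_1-t_2)$$
has a subsequence along which $t_1-t_2$ is constant.

*Proof:* The curve $\{\Psi=0\}$ has a normalization [25]. That is, it is the image of a possibly disconnected Riemann surface under a proper holomorphic map. Lift the sequence to this surface. By properness, a subsequence $x_k$ of distinct points converges to a point $x_0$ of some component $\mathcal R$.

Regard $\tau=t_2$, $\delta=t_1-t_2$ and $\psi$ as holomorphic functions on $\mathcal R$. The map $(\tau,\delta)$ is proper. If $\delta$ is constant, the lemma holds. Suppose it is not.

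*Case $\delta(x_0)\ne0$.* Since $H'$ is odd, we may replace $(\delta,\psi)$ by $(-\delta,-\psi)$ and assume that $\delta(x_0)>0$. Let $\mathcal W$ be the component of $\delta^{-1}(\Omega)$ containing $x_0$. The function $\psi-H'\circ\delta$ vanishes at the $x_k$, so it vanishes on $\mathcal W$.

Take $x_1$ from Lemma 1, and let $\delta^{-1}$ be the local inverse on a small disc centered at $\delta(x_1)$. The half of this disc that lies in $\Omega$ is mapped into $\mathcal W$. Hence $\psi\circ\delta^{-1}$ continues $H'$ across $\delta(x_1)\in\Gamma$. This contradicts Proposition 2.

*Case $\delta(x_0)=0$.* Choose a local coordinate $z$ in which $\delta=z^\sigma$ for an integer $\sigma\geq1$. The values $\delta(x_k)$ are real, so the $x_k$ lie on finitely many rays. After passing to a subsequence and rotating $z$, we have $z(x_k)>0$ and $\delta=\pm z^\sigma$.

The function $\psi(z)-H'(\pm z^\sigma)$ is smooth for small $z\ge0$, and its zeros accumulate at $0$. Its Taylor series at $0$ is therefore zero. Since $\psi$ is holomorphic, the Taylor series of $H'$ converges. This again contradicts Proposition 2. ∎

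**Theorem 5.** *(Accumulation Forces Affine Potentials)* Let $G_1,G_2$ be any entire functions that are real on $\mathbb R$, and let $I_1,I_2$ be closed intervals. If the maximizers of (4) on $I_1\times I_2$ have an accumulation point, then $G_1'\equiv\beta$ and $G_2'\equiv-\beta$ for some constant $\beta$.

*Proof:* Take a convergent sequence of distinct maximizers.

Suppose that infinitely many of them have $t_1$ equal to an endpoint $a$ of $I_1$. Their second coordinates are distinct, so all but two are interior to $I_2$ and satisfy the second equation in (13). Apply Lemma 2 with $\Psi=t_1-a$ and $\psi=-G_2'(t_2)$. It gives a subsequence with constant $t_2$, which is impossible. Endpoints of $I_2$ are excluded in the same way.

We may thus assume that the whole sequence satisfies (13). Let $\Psi=G_1'(t_1)+G_2'(t_2)$. If $\Psi\equiv0$, the conclusion follows. Otherwise, Lemma 2 with $\psi=G_1'(t_1)$ gives a subsequence with $t_1-t_2=d_0$. Along it, both coordinates take distinct values. The one-variable identity theorem applied to (13) then gives $G_1'\equiv H'(d_0)$ and $G_2'\equiv-H'(d_0)$. ∎

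### A. Proof of Theorem 2

The pdf $f$ determines the law of $W$. If $W$ is a constant $w$, then every maximizer is the point mass at $(w,w)$, and the first claim holds. So assume that $W$ is nonconstant and that the maximizers of $J$ accumulate. We show that this forces the stateless case.

By Theorem 5, $g$ is a polynomial of degree at most two. Gaussian smoothing is injective on functions of polynomial growth, and it maps such polynomials onto themselves. Hence $\log f$ is quadratic, and $f$ is Gaussian. Comparing characteristic functions shows that $W$ is Gaussian, so its support is $\mathbb R$.

It follows that some $I_j=\mathbb R$, and $d$ takes every real value on $I_1\times I_2$. Now
$$J=\beta d-H(d)+\mathrm{const}$$
is bounded above, while $H$ is bounded. Thus $\beta=0$, and $J$ is maximal only at $d=0$. This means that $T_1=T_2=W$ almost surely, so $I_1=I_2=\mathbb R$.

Finally, $\beta=0$ gives $g(t)=\lambda(t-s_j)^2/b_j^2+\mathrm{const}$ for both $j$. Since $g$ is not constant, $s_1=s_2$ and $|b_1|=|b_2|$. This is the stateless case. The first claim follows from Theorem 1, and compactness gives the first item.

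For the second item, suppose that a maximizer has bounded support. Since $J$ is bounded above on $\mathbb R^2$, (6) forces $\lambda\ge\max_jb_j^2/2$. On the other hand, let $P_j$ be the power used in state $j$. Then
$$\lambda P\overset{a)}{\le}C\overset{b)}{\le}\sum_j\frac{p_j}2\log(1+b_j^2P_j)<\frac P2\max_jb_j^2 .$$
Step a) is the supergradient inequality evaluated at zero power, and step b) follows by revealing $S$ to the receiver. The two bounds on $\lambda$ conflict. The support is therefore unbounded, and since it has no accumulation point, it is countably infinite. ∎

### B. Proof of Theorem 3

The proof of Theorem 1 applies in $\mathbb R^N$. The optimal output pdf is unique, so it is rotation invariant. Hence $g(t)=g_0(\|t\|)$, where $g_0(r):=g(r,0,\dots,0)$ is entire and satisfies (6). Up to a constant,
$$J(t_1,t_2)=p_1g_0(\|t_1\|)+p_2g_0(\|t_2\|)-H(\|t_1-t_2\|).$$
Because $H$ is strictly increasing on $[0,\infty)$, every maximizer of $J$ has the form $(r_1u,r_2u)$ with $r_1,r_2\ge0$ and $\|u\|=1$.

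The pair $(r_1,r_2)$ then maximizes (4) on $[0,a_1]\times[0,a_2]$ with $G_j=p_jg_0$. By (6), $g_0$ is not affine, so Theorem 5 leaves finitely many pairs. Averaging an optimal distribution over rotations preserves optimality and makes $u$ uniform and independent of $(r_1,r_2)$. ∎

## VI. Noncausal State Information

Here $q$ is a third variable, and the elimination used in Section V no longer produces a curve. We use Proposition 3 instead, together with the following lemma.

**Lemma 3.** For $\alpha>0$, define $\ell(d)$ by $A(\ell(d),d)=\alpha$, and let $B(d):=A(-\ell(d),d)$. Then $B$ is smooth on $\mathbb R$ and analytic on $\mathbb R\setminus\{0\}$. If an entire function $Q$ has the same Taylor series at $0$ as $B$, then $B=Q$ on $(0,\infty)$.

*Proof:* See Appendix B. ∎

*Proof of Theorem 4:* Let $\mathcal K$ be the set where equality holds in (5).

By (8), $\mathcal E(q,d)/q\to\infty$ as $q\to0$. If $J_{\rm nc}(0,t)=0$, then (5) would fail for small $q>0$. The same argument applies at $q=1$. So $0<q<1$ on $\mathcal K$, and both $J_{\rm nc}$ and $\partial_qJ_{\rm nc}$ vanish there. With $\ell=\log(q_1/q_2)$, (8) turns these two conditions into
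$$g(t_1)+\kappa_1+A(\ell,d)=0, \tag{14a}$$
$$g(t_2)+\kappa_2+A(-\ell,d)=0. \tag{14b}$$
In particular, $(t_1,t_2)$ determines $q$. If $W$ is a constant $w$, then $t_1=t_2=w$ on the support, which is a single point. We may therefore assume (7).

If both $t_j$ are interior to $I_j$, then (9) also gives
$$g'(t_1)=d\,m(\ell,d), \tag{15a}$$
$$g'(t_2)=-d\,m(-\ell,d). \tag{15b}$$

*Interior points.* Let $\Sigma$ be the set of all $(\ell,t_1,t_2)\in\mathbb R^3$ that solve (14) and (15). We show that $\Sigma$ is finite.

Since $A>0$, (14) and (6) bound $t_1$ and $t_2$. They then bound $A(\pm\ell,d)$, and hence $|\ell|$. So $\Sigma$ is compact. Its points with $d=0$ satisfy $g'(t_1)=0$, and there are finitely many of them.

Points of $\Sigma$ with $d\ne0$ cannot approach $d=0$. Indeed, along such a sequence (15) would give
$$\frac{g'(t_1)-g'(t_2)}{t_1-t_2}=m(\ell,d)+m(-\ell,d)\longrightarrow1,$$
which contradicts (7).

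Suppose that $\Sigma$ is infinite. Its accumulation points form a nonempty compact set on which $d\neq0$. Choose one of them with the largest $t_1$. By Proposition 3, the nearby solutions of (14a) and (15a) form an open analytic arc parametrized by $t_1$.

Along this arc, (14b) and (15b) are analytic equations in $t_1$ whose solutions accumulate. They therefore hold identically. The whole arc then consists of accumulation points of $\Sigma$, and some of these have a larger $t_1$. This contradiction shows that $\Sigma$ is finite.

*Boundary points.* Consider the points of $\mathcal K$ at which $t_1$ is an endpoint $a$ of $I_1$. Endpoints of $I_2$ are handled by exchanging the states. If there are any such points, then $\alpha:=-g(a)-\kappa_1$ is positive. By (14), each of them corresponds to a zero of
$$K(d):=g(a-d)+\kappa_2+B(d),$$
with $B$ as in Lemma 3.

By (6), $K(d)\to\infty$ as $|d|\to\infty$. So the zeros are bounded, and by analyticity they can accumulate only at $0$. If they did, the Taylor series of $K$ at $0$ would vanish. Lemma 3 with $Q(d)=-g(a-d)-\kappa_2$ would then give $K\equiv0$ on $(0,\infty)$, which is false.

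Hence $\mathcal K$ is finite, and it contains the support of every maximizer. ∎

## VII. Discussion

With a binary state, finite constellations achieve the capacity of the amplitude-constrained scalar channel, whether the state is known causally or noncausally. Under a power constraint alone, any state that affects the channel makes the optimal causal strategy discrete and infinite.

Theorem 5 places no growth condition on $G_1$ and $G_2$. It can therefore be used with other input costs that extend to entire functions, such as higher moments.

Two questions remain open. First, the proofs give no explicit bound on the number of mass points. Second, they do not cover three or more states. In that case, adding the stationarity equations still eliminates the mixture entropy, but it leaves a hypersurface instead of a curve, and Lemma 2 does not apply.

## Appendix A: Proof of Lemma 1

Let $\mathcal W$ be a component of $\delta^{-1}(\Omega)$. The map $\delta$ sends $\partial\mathcal W$ into $\partial\Omega$.

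It is enough to find any boundary point $x_1$ over $\Gamma$. Indeed, near such a point $\delta=\delta(x_1)+z^\sigma$ in a local coordinate, and $\mathcal W$ contains one of the $\sigma$ sectors that map into $\Omega$. The edges of this sector consist of noncritical boundary points over $\Gamma$.

Suppose that there is no boundary point over $\Gamma$. Fix a compact segment of $\Gamma$, and let $\omega(d)\in(0,\pi)$ be the angle it subtends at $d\in\Omega$. The function $\omega$ is harmonic and nonconstant. It tends to zero at infinity and at every point of $\partial\Omega$ off the segment.

Hence $v:=\omega\circ\delta$ is harmonic on $\mathcal W$ and tends to zero at $\partial\mathcal W$. By properness, for all $\eta,R>0$ the set
$$\{x\in\mathcal W:\ v(x)\ge\eta,\ |\tau(x)|\le R\} \tag{16}$$
is compact. Fix $x_0\in\mathcal W$ and $R>|\tau(x_0)|$. Then $v$ attains a maximum $M>0$ on $\mathcal W\cap\{|\tau|\le R\}$.

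For $\epsilon>0$, the function $v_\epsilon:=v-\epsilon\log(|\tau|/R)$ is harmonic on $\mathcal U:=\mathcal W\cap\{|\tau|>R\}$. For $M'>M$, the set $\{v_\epsilon\ge M'\}$ is a compact subset of $\mathcal U$. To see this, note that it lies in (16) with parameters $M'$ and $R\mathrm e^{\pi/\epsilon}$, and that its closure avoids $|\tau|=R$.

If $\sup_{\mathcal U}v_\epsilon>M$, then the set where this supremum is attained is nonempty and compact. By the maximum principle it is also open. It must then be all of $\mathcal R$, although $x_0\notin\mathcal U$. So $v_\epsilon\le M$ on $\mathcal U$.

Letting $\epsilon\to0$ shows that $v$ attains its maximum over $\mathcal W$, so $v$ is constant. This is impossible, because $\delta$ is an open map and $\omega$ is not constant on any open set. ∎

## Appendix B: Proof of Lemma 3

Smoothness and analyticity follow from the implicit function theorem, since $\partial_\ell A=-m<0$.

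Using (10), regard $A$ and $m$ as functions of complex $\ell$ and $\gamma=d^2$. For $\operatorname{Re}\gamma\ge0$, $|\operatorname{Im}\ell|\le1$ and bounded $\operatorname{Re}\ell$, differentiation under the integral gives
$$|\partial_\gamma^nA|+|\partial_\gamma^nm|\le K_0^{n+1}(n!)^2,\qquad n\ge0, \tag{17}$$
for some constant $K_0$. For holomorphic functions $u$ on the half-disc $D_r:=\{|\gamma|<r,\ \operatorname{Re}\gamma>0\}$, define
$$\|u\|:=\sum_{n\ge0}\frac{r^n}{(n!)^2}\sup_{D_r}|u^{(n)}| .$$
This norm is submultiplicative by Leibniz's rule. By (17), for small $r$ the norms of $A(\ell,\cdot)$ and $m(\ell,\cdot)$ are bounded, and $\|A(\ell,\cdot)-A(\ell,0)\|=O(r)$. Both estimates are uniform in $\ell$.

Choose a small circle around $\ell(0)$ on and inside which $A(\ell,0)-\alpha$ has only the simple zero $\ell(0)$. For small $r$, a Neumann series bounds $\|(A(\ell,\cdot)-\alpha)^{-1}\|$ uniformly on this circle. By Rouché's theorem, $A(\cdot,\gamma)-\alpha$ has exactly one zero inside the circle, and for real $\gamma=d^2$ that zero is $\ell(d)$. The residue theorem now gives $B(d)=\tilde B(d^2)$ for small $d\neq0$, where
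$$\tilde B(\gamma):=-\frac1{2\pi i}\oint\frac{A(-\ell,\gamma)\,m(\ell,\gamma)}{A(\ell,\gamma)-\alpha}\,\mathrm d\ell,\qquad \|\tilde B\|<\infty .$$

Since $B$ is even, so is $Q$. Thus $Q(d)=\tilde Q(d^2)$ with $\tilde Q$ entire. The function $u:=\tilde B-\tilde Q$ has finite norm, and all of its derivatives tend to zero at $\gamma=0$. Taylor's formula on the convex set $D_r$ gives
$$|u(\gamma)|\le\|u\|\,n!\,(|\gamma|/r)^n\qquad\text{for every } n .$$
The choice $n=\lfloor r/|\gamma|\rfloor$ yields $u(\gamma)=O(\mathrm e^{-r/(2|\gamma|)})$.

Therefore $w\mapsto u(1/w)$ is bounded and holomorphic for $\operatorname{Re}w>1/r$, and it is $O(\mathrm e^{-r|w|/2})$. A bounded holomorphic function $\chi\not\equiv0$ on a right half-plane satisfies
$$\int_{\mathbb R}\frac{\log|\chi(x+iy)|}{1+y^2}\,\mathrm dy>-\infty$$
on every vertical line in that half-plane [26]. The exponential decay violates this condition, so $u\equiv0$. Hence $B=Q$ for small $d>0$, and by analyticity on all of $(0,\infty)$. ∎
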